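\documentclass[twoside,leqno]{article}
\usepackage[letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{\Large Uncertainty quantification in linear high dimensional Hawkes processes: sharp limits without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how precisely one interaction of a $K$ dimensional linear Hawkes process can be inferred from a record of length $T$, when the interaction functions are unknown and merely bounded. If the receiving component has at most $s$ parents, the minimax rate for the mass of the interaction and the optimal length of an honest confidence interval are both
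$$T^{-1/2}+\min\big\{s\log K/T,\ \sqrt{\log K/T}\big\}.$$
This holds for all $2\le s\le K$, provided $\min(s,\sqrt T)^{2+\eta}\le K\le \exp(T^\gamma)$ with $\eta>0$ and $\gamma<1/4$. Intervals of length $T^{-1/2}$ therefore exist if and only if $s\log K=O(\sqrt T)$. The rate is attained by an estimator based on linear programming, which uses neither $s$ nor any smoothness and is asymptotically normal when $s\log K=o(\sqrt T)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A multivariate Hawkes process \cite{hawkes} describes $K$ streams of events which excite one another, such as the spike trains of $K$ neurons. In the linear model the component $N^k$ has intensity
\begin{equation}\label{intensity}
\lambda^k_t=\nu_k+\sum_{j=1}^K\int_{t-A}^{t^-}h_{jk}(t-u)\,dN^j_u,\qquad k\in[K]=\{1,\dots,K\},
\end{equation}
with background rates $\nu_k>0$ and interaction functions $h_{jk}\ge0$. The mass $\rho_{\ell k}=\int h_{\ell k}$ is the mean number of events of type $k$ directly triggered by one event of type $\ell$. It vanishes exactly when the edge $\ell\to k$ is absent. Having observed the process on $[0,T]$, one would like to say whether a given edge is present and how strong it is, with a reliable error bar.

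For large $K$, Rousseau, Rivoirard and Sulem \cite{rrs} obtained posterior contraction rates when every component has few parents. They noted that the fundamental limits imposed by sparsity were unknown, and presented contraction as a preliminary to uncertainty quantification. On the latter, there are two main results. Wang, Kolar and Shojaie \cite{wks} built confidence intervals in high dimension when the shapes of the interaction functions are known, the intensity is bounded and the network is very sparse. Duverger and Rousseau \cite{dr} proved a semiparametric Bernstein--von Mises theorem for smooth interaction functions and fixed $K$. To our knowledge, no valid interval is available when $K$ is large and the functions are unknown, and it is not known how much sparsity such an interval requires.

In this paper we answer both questions, under the stability and boundedness hypotheses of \cite{rrs}. When $k$ has at most $s$ parents, the optimal precision for $\rho_{\ell k}$ is
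\begin{equation}\label{rate}
r_T(s)=\frac1{\sqrt T}+\min\left\{\frac{s\log K}{T},\sqrt{\frac{\log K}{T}}\right\};
\end{equation}
see Theorems \ref{th:expansion} and \ref{th:lower} and Corollary \ref{cor:minimax}. There are thus three regimes. Below $s\asymp\sqrt T/\log K$, inference at the parametric rate is possible. Above this level it is impossible, for Bayesian and frequentist methods alike. Beyond $s\asymp\sqrt{T/\log K}$ the rate stops deteriorating, so that consistency needs no sparsity at all.

Smoothness does not appear in \eqref{rate}. The upper bound holds for bounded measurable functions, while the lower bound uses functions that are affine on $(0,A]$. In other words, $K^2$ arbitrary nuisance functions cost no more, in rate, than $K^2$ nuisance coefficients. The reason is that the bias of our estimator involves the errors on these functions only through their convolutions, which are much smaller than the products of their $L_2$ norms.

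\section{Inference on one interaction in high dimension}

\subsection{Model and hypotheses}

We choose the unit of time so that $A=1$. The parameter is $f=(\nu_k,h_{jk})_{j,k\in[K]}$, and the stationary process $N$ with intensity \eqref{intensity} is observed on $[0,T]$.

\begin{hypothesis}\label{H1}
For some $c\in(0,1)$ and $R\ge1$, and for all $p\ge0$, every row sum and every column sum of the matrix $\rho^p$ is at most $Rc^p$.
\end{hypothesis}

\begin{hypothesis}\label{H2}
Each $h_{jk}$ is measurable, vanishes outside $(0,1]$ and takes values in $[0,\bar h]$, and $c_0\le\nu_k\le c_1$. Here $\bar h>0$ and $0<c_0<c_1$.
\end{hypothesis}

\begin{hypothesis}\label{H3}
For some $\gamma<1/4$, $\log K\le T^\gamma$.
\end{hypothesis}

These three hypotheses are in force throughout. The first two are those of \cite{rrs} without the sparsity condition, and define a class $\F$. We write $\F_k(s)$ for the subclass in which $k$ has at most $s\le K$ parents, that is, indices $j$ with $\rho_{jk}>0$. The other degrees are unrestricted. Our target is
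$$\theta=\int\psi\,h_{\ell k},$$
where $\psi$ is a fixed function of bounded variation vanishing outside $(0,1]$, with $\|\psi\|_2>0$. The choice $\psi=\1_{(0,1]}$ gives $\rho_{\ell k}$.

All statements are for large $T$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the constants of the hypotheses, on $\psi$, and on the numbers $\kappa,\eta$ introduced below. Limits, including $o_P$ and $O_P$, are uniform in $f\in\F$, $\ell$ and $k$. We put
$$L=\log(KT),\qquad \e=\sqrt{L/T},\qquad \tau=L^2(\log T)^4/T .$$
By Hypothesis \ref{H3}, $\tau\sqrt T$ tends to $0$ like a power of $T$.

We use the cluster representation \cite{ho}. Ancestors of type $m$ arrive at rate $\nu_m$, and an individual of type $j$ born at $x$ has children of type $k$ according to a Poisson process with intensity $h_{jk}(\cdot-x)$. Let $\C_m$ be the cluster of an ancestor of type $m$ born at $0$, and $\C^j_m$ its points of type $j$. The mean rates $\mu_k=\E\lambda_0^k=\sum_{p,m}\nu_m(\rho^p)_{mk}$ satisfy $c_0\le\mu_k\lesssim1$. The proof of the first lemma follows Leblanc \cite{leblanc}.

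\begin{lemma}\label{lem:exp}
There is a constant $t_0>0$ such that, for all measurable $g_j:\mathbb R\to[0,1]$,
$$\log\E\exp\Big(t_0\sum_j\int g_j\,dN^j\Big)\lesssim\sum_j\|g_j\|_1 .$$
Moreover $\max_m\E e^{t_0|\C_m|}\lesssim1$ and $\max_j\sum_m\E(e^{t_0|\C_m^j|}-1)\lesssim1$.
\end{lemma}

\begin{proof}
Let $(Pu)_m(x)=\sum_j\int h_{mj}(y)u_j(x+y)dy$. Fix $\zeta\in(1,1/c)$ and let $v=t_0\sum_{p\ge0}\zeta^pP^pg$, so that $v=t_0g+\zeta Pv$ and $v\le t_0R/(1-\zeta c)$. Choose $t_0$ so small that $e^v-1\le\zeta v$. Let $u^{p}_m(x)$ be the logarithm of the expectation of $\exp(t_0\sum g_j(x+y))$, the sum being over the points $(j,y)$ of $\C_m$ of generation at most $p$. Then $u^0=t_0g$ and $u^{p+1}=t_0g+P(e^{u^p}-1)$. By induction $u^p\le v$, hence $e^{u^\infty}-1\le\zeta v$. The first quantity in the lemma is $\sum_m\nu_m\int(e^{u_m^\infty}-1)$, and $\sum_m\|v_m\|_1\lesssim\sum_j\|g_j\|_1$ by the bound on column sums. For the other two, take $g\equiv1$ and $g_i\equiv\1_{i=j}$.
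\end{proof}

Let $dM^j=dN^j-\lambda^jdt$ be the innovations. For a vector $g=(g_j)$ of functions in $L_1\cap L_2$ vanishing on $(-\infty,0]$, set
$$X_t(g)=\sum_j\int g_j(t-u)(dN^j_u-\mu_jdu),\qquad M_t(g)=\sum_j\int g_j(t-u)dM^j_u .$$
Then $\lambda^k_t=\mu_k+X_t(h_{\cdot k})$. We write $\check g(x)=g(-x)$. On $L_2((0,\infty))^K$, with scalar product $\langle\cdot,\cdot\rangle$, define $D=\operatorname{diag}(\mu)$ and the adjoint operators
$$(Hg)_j=\sum_ih_{ji}*g_i,\qquad (H^*g)_i=\1_{(0,\infty)}\sum_j\check h_{ji}*g_j .$$
Let $\sigma_{ij}(x)=\sigma_{ji}(-x)$ be the covariance density of $dN^i_0$ and $dN^j_x$ for $x\neq0$. The covariance operator $\Gamma$, defined by $\langle g,\Gamma g'\rangle=\E X_0(g)X_0(g')$, is
$$(\Gamma g)_i=\1_{(0,\infty)}\Big(\mu_ig_i+\sum_j\sigma_{ij}*g_j\Big).$$

\begin{lemma}\label{lem:cov}
We have $\|\sigma_{ij}\|_\infty\lesssim1$ and $\sum_j\|\sigma_{ij}\|_1\lesssim1$. The operators $(I-H)^{\pm1}$ have norm $\lesssim1$, and
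\begin{equation}\label{inverse}
\Gamma=(I-H^*)^{-1}D(I-H)^{-1},\qquad \sigma_{ik}=(\Gamma h_{\cdot k})_i\quad\text{a.e. on }(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $h^{(p)}$ be the $p$-th convolution power of the matrix $h$, with $h^{(0)}_{mj}=\1_{m=j}\delta_0$. The entry $h^{(p)}_{mj}$ has mass $(\rho^p)_{mj}$, and is bounded by $\bar hRc^{p-1}$ if $p\ge1$. Hence, for $(p,p')\ne(0,0)$,
\begin{equation}\label{chi}
\chi^{p,p'}_{ij}:=\sum_m\check h^{(p)}_{mi}*h^{(p')}_{mj}\quad\text{satisfies}\quad\|\chi_{ij}^{p,p'}\|_\infty+\sum_{j'}\|\chi_{ij'}^{p,p'}\|_1\lesssim c^{p+p'} .
\end{equation}
Sorting the pairs of points of a cluster by their last common ancestor gives $\sigma_{ij}=\sum_{(p,p')\ne(0,0)}\sum_m\mu_m\check h^{(p)}_{mi}*h^{(p')}_{mj}$, which proves the first two bounds. Schur's test gives $\|H^p\|\le Rc^p$. Next, $M_t(g)=X_t((I-H)g)$ and $\E M_0(g)M_0(g')=\langle g,Dg'\rangle$, which yields the formula for $\Gamma$. The last identity is the Wiener--Hopf equation \cite{hawkes,bm}. It follows from $\E\int_0^1X_t(g)dN^k_t=\E X_0(g)\lambda^k_0$.
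\end{proof}

Let $\Psi$ be the vector whose coordinate $\ell$ is $\psi$ and whose other coordinates vanish, so that $\theta=\langle\Psi,h_{\cdot k}\rangle$. Define
\begin{equation}\label{instrument}
\varphi=D^{-1}(I-H^*)\Psi,\qquad w=(I-H)\varphi=\Gamma^{-1}\Psi,\qquad Z_t=X_t(w)=M_t(\varphi).
\end{equation}
The predictable process $Z$ satisfies $\E Z_0X_0(g)=\langle\Psi,g\rangle$ for all $g$. It will serve as an instrument for $\theta$. Note that $\varphi$ and $w$ vanish outside $(0,1]$ and $(0,2]$ respectively.

\subsection{The estimator}\label{sec:estimator}

We measure errors in a weak norm. Let $\U_J$ be the family of unions of at most $J$ intervals, and put
$$a(x)=\e\sqrt{\min(x,1)}+\tau,\qquad b_J=\sqrt{(J+L)/T}+\tau(1+J/L).$$
For a finite signed measure $m$ on $\mathbb R$, with $I$ ranging over intervals, let
$$\|m\|_\diamond=\sup_I|m(I)|,\qquad \|m\|_*=\max\left\{\sup_I\frac{|m(I)|}{a(|I|)},\ \sup_{J\ge1}\sup_{U\in\U_J}\frac{|m(U)|}{b_J}\right\}.$$
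Functions are identified with the measures of which they are the densities. We have $\|m\|_\diamond\lesssim\e\|m\|_*$. Both norms are invariant under translation and reflection, and do not increase when $m$ is restricted to an interval. In particular, convolution with a positive measure multiplies them at most by its mass. If $g$ has compact support and total variation $\TV(g)$ on $\mathbb R$, and $m$ has a density, then
\begin{equation}\label{BV}
\|g\|_\infty\le\TV(g),\qquad\Big|\int g\,dm\Big|\le\TV(g)\|m\|_\diamond .
\end{equation}

Let $n=\lfloor T/2\rfloor-1$, $W=(2,n+2]$ and $W'=(n+2,2n+2]$. Define $\hat\mu_j=N^j(W)/n$ and the measures $\hat\sigma_{ij}$ on $[-2,2]\setminus\{0\}$ by
$$\hat\sigma_{ij}(U)=\hat\sigma_{ji}(-U)=\frac1n\int_WN^i(t-U)\,dN^j_t-\hat\mu_i\hat\mu_j|U|,\qquad U\subset(0,2].$$
Let $\Delta_{ij}=\hat\sigma_{ij}-\sigma_{ij}\1_{[-2,2]}$, and let $\hat\mu'_j,\Delta'_{ij}$ be the same quantities for $W'$. Lemma \ref{lem:conc} in the Appendix provides an event $\Omega$, with $\P(\Omega^c)\lesssim1/T$, on which for all $i,j$ and all integers $0\le u\le2n+1$
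\begin{equation}\label{Omega}
N^j((u,u+1])\lesssim L,\qquad|\hat\mu_j-\mu_j|+|\hat\mu_j'-\mu_j|\lesssim\e,\qquad\|\Delta_{ij}\|_*+\|\Delta'_{ij}\|_*\lesssim1 .
\end{equation}

\emph{Step 1: pilot estimator.} Consider the grid of mesh $1/G$, with $G=\lceil T\rceil$. Let $\|\cdot\|_{*,G}$ be the version of $\|\cdot\|_*$ in which $I$ and $U$ are unions of grid cells. Fix a constant $\kappa$. Let $\mathcal P_k$ be the polytope of vectors $g$ of step functions on this grid, vanishing outside $(0,1]$, such that
$$0\le g_j\le\bar h,\qquad\sum_j\int g_j\le R,\qquad\max_i\Big\|\1_{(0,2]}\Big(\hat\sigma_{ik}-\hat\mu_ig_i-\sum_j\hat\sigma_{ij}*g_j\Big)\Big\|_{*,G}\le\kappa .$$
For each $j$ separately, let $\hat h_{jk}$ be the coordinate $j$ of a minimiser of $\int g_j$ over $\mathcal P_k$. Ties are broken lexicographically, and $\hat h_{jk}=0$ if $\mathcal P_k$ is empty. Put $\hat\rho_{jk}=\int\hat h_{jk}$. Each of these $K^2$ problems is a linear program in $KG$ variables, for which a violated constraint is found in polynomial time by dynamic programming.

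\emph{Step 2: correction.} Define $\hat\varphi$ and $\hat w$ by \eqref{instrument}, with $H$ replaced by the operator $\hat H$ built from $\hat h$, and $D$ by $\hat D=\operatorname{diag}(\max(\hat\mu_j,c_0))$. Let $\hat X_t$ be $X_t$ with $\hat\mu$ in place of $\mu$. With $\hat Z_t=\hat X_t(\hat w)$ and $\hat\lambda_t=\hat\mu_k+\hat X_t(\hat h_{\cdot k})$, set
\begin{equation}\label{estimator}
\hat\theta=\int\psi\,\hat h_{\ell k}+\frac1n\int_{W'}\hat Z_t\,(dN^k_t-\hat\lambda_tdt),\qquad\hat V=\frac1n\int_{W'}\hat Z_t^2\,dN^k_t .
\end{equation}
The processes $\hat Z$ and $\hat\lambda$ are predictable on $W'$.

\subsection{Entrywise estimation without sparsity}

\begin{theorem}\label{th:pilot}
There is $\kappa_0$, depending only on the constants of the hypotheses, such that for $\kappa\ge\kappa_0$ and $f\in\F$, on $\Omega$ and for all $j,k$,
$$\hat\rho_{jk}\le\rho_{jk}\qquad\text{and}\qquad\|\hat h_{jk}-h_{jk}\|_*\lesssim1 .$$
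In particular $\max_{j,k}|\hat\rho_{jk}-\rho_{jk}|\lesssim\e$.
\end{theorem}

\begin{proof}
Let $g$ satisfy the first two constraints defining $\mathcal P_k$. By \eqref{inverse}, on $(0,2]$,
\begin{equation}\label{residual}
\hat\sigma_{ik}-\hat\mu_ig_i-\sum_j\hat\sigma_{ij}*g_j=(\Gamma(h_{\cdot k}-g))_i+\Big[\Delta_{ik}-(\hat\mu_i-\mu_i)g_i-\sum_j\Delta_{ij}*g_j\Big].
\end{equation}
Since $\e\|g_i\|_*\lesssim1$ and $\sum_j\|g_j\|_1\le R$, the bracket has $\|\cdot\|_*$ norm $\lesssim1$ on $\Omega$, with a constant free of $\kappa$.

Let $\bar g_j$ be the average of $h_{jk}$ on the grid cells. For $U\in\U_J$ we have $|(\bar g_j-h_{jk})(U)|\le2J\bar h/G$. As $1/G\le\tau/L$, this gives $\|\bar g_j-h_{jk}\|_*\lesssim1$. By Lemma \ref{lem:cov}, $\Gamma$ is bounded for the norm $\max_j\|\cdot\|_*$. So \eqref{residual} shows that $\bar g\in\mathcal P_k$ when $\kappa$ is large enough. Therefore $\hat\rho_{jk}\le\int\bar g_j=\rho_{jk}$.

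Now take any $g\in\mathcal P_k$, and let $d=g-h_{\cdot k}$ and $y=\1_{(0,2]}\Gamma d$. By \eqref{residual}, $\|y_i\|_{*,G}\lesssim1$. Also $\|y_i\|_\infty\lesssim1$, so replacing $U\in\U_J$ by the union of the cells that it contains changes $y_i(U)$ by $O(J/G)$. Thus $\|y_i\|_*\lesssim1$. By \eqref{inverse}, $d=(I-H)D^{-1}(I-H^*)\Gamma d$, and the values of the right side on $(0,1]$ only involve those of $\Gamma d$ on $(0,2]$. Hence
$$d=\1_{(0,1]}(I-H)D^{-1}(I-H^*)y .$$
By Hypothesis \ref{H1}, $H$ and $H^*$ are bounded for $\max_j\|\cdot\|_*$. It follows that $\max_j\|d_j\|_*\lesssim1$ for every $g\in\mathcal P_k$.
\end{proof}

From now on $\kappa\ge\kappa_0$ is fixed. The inequality $\hat\rho\le\rho$ is important, because it transfers Hypothesis \ref{H1} and any sparsity of $\rho$ to the estimator.

\subsection{Asymptotic expansion and upper bound}

\begin{theorem}\label{th:expansion}
Let $V=\E[Z_0^2\lambda^k_0]$ and $B_k=\e\sum_j\min(\rho_{jk},\e)$. Uniformly over $\F$,
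\begin{equation}\label{expansion}
\hat\theta-\theta=\frac1n\int_{W'}Z_t\,dM^k_t+\mathrm{Rem}+o_P(T^{-1/2}),\qquad|\mathrm{Rem}|\lesssim B_k .
\end{equation}
Moreover $V\asymp1$, $\hat V-V=o_P(1)$, and $(nV)^{-1/2}\int_{W'}Z_tdM^k_t$ converges in distribution to $\mathcal N(0,1)$.
\end{theorem}

\begin{proof}
The deterministic bounds below are on $\Omega$. Write $d=\hat h_{\cdot k}-h_{\cdot k}$, $E=\hat H-H$ and $E_{ji}=\hat h_{ji}-h_{ji}$. By Theorem \ref{th:pilot}, $\|E_{ji}\|_*\lesssim1$ and $\|d_j\|_1\le2\rho_{jk}$. The rows and columns of $\hat\rho\le\rho$ have bounded sums, so
\begin{equation}\label{TVbound}
\sum_j\big[\TV(\varphi_j)+\TV(\hat\varphi_j)+\TV(w_j)+\TV(\hat w_j)\big]\lesssim1 .
\end{equation}
By Lemma \ref{lem:conv}, every measure $m$ with $\|m\|_*\lesssim1$ satisfies
\begin{equation}\label{beta}
\|m*d_j\|_\diamond\lesssim\beta_j:=\e\min(\rho_{jk},\e)+\frac{\rho_{jk}}{\sqrt T\log T},\qquad\text{and}\qquad\sum_j\beta_j=B_k+o(T^{-1/2}).
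\end{equation}

\emph{Reduction to a population bias.} From \eqref{estimator},
$$\hat\theta-\theta=\frac1n\int_{W'}\hat Z_tdM^k_t+\langle\Psi,d\rangle-\frac1n\int_{W'}\hat Z_t(\hat\lambda_t-\lambda^k_t)dt .$$
The differences $\hat Z_t-X_t(\hat w)$ and $\hat\lambda_t-\lambda_t^k-X_t(d)$ do not depend on $t$ and are $O(\e)$. Lemma \ref{lem:gram} then gives
$$\frac1n\int_{W'}\hat Z_t(\hat\lambda_t-\lambda^k_t)dt=\langle\hat w,\Gamma d\rangle+\sum_j(\hat\mu_j'-\mu_j)\langle\hat w_j,d_j\rangle+\sum_{i,j}\langle\hat w_i,\Delta'_{ij}*d_j\rangle+O(L^2/T).$$
By \eqref{BV}, \eqref{TVbound} and \eqref{beta}, the first sum is $O(\e^2)$ and the second is $O(\sum_j\beta_j)$. Recall that $\e^2\le L^2/T=o(T^{-1/2})$.

\emph{The population bias is of second order.} Put $d'=(I-H)^{-1}d$. Then $d'_i=\sum_j\mathcal R_{ij}*d_j$, where the masses of the positive measures $\mathcal R_{ij}=\sum_{p\ge0}h^{(p)}_{ij}$ have bounded row and column sums. We have $\hat w=(I-H)\hat\varphi-E\hat\varphi$, so \eqref{inverse} gives
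$$\langle\hat w,\Gamma d\rangle=\langle\hat\varphi,Dd'\rangle-\langle E\hat\varphi,\Gamma d\rangle .$$
On the other hand $\langle\Psi,d\rangle=\langle\Psi,(I-\hat H+E)d'\rangle=\langle\hat D\hat\varphi,d'\rangle+\langle\Psi,Ed'\rangle$. Subtracting,
\begin{equation}\label{bias}
\langle\Psi,d\rangle-\langle\hat w,\Gamma d\rangle=\langle(\hat D-D)\hat\varphi,d'\rangle+\langle\Psi,Ed'\rangle+\langle E\hat\varphi,\Gamma d\rangle .
\end{equation}
The first term is $O(\e^2)$, since $\|d_i'\|_\diamond\lesssim\e$. With $\Gamma_{ij}=\1_{i=j}\mu_i\delta_0+\sigma_{ij}$, the other two are
$$\sum_{i,j}\int\psi\,\big(\mathcal R_{ij}*E_{\ell i}*d_j\big)\qquad\text{and}\qquad\sum_{i,j,m}\int\hat\varphi_m\,\big(\Gamma_{ij}*\check E_{im}*d_j\big).$$
Apply \eqref{BV} and \eqref{beta} to each term, and then sum over $m$ and $i$, using \eqref{TVbound} and the bounds on the masses of $\mathcal R_{ij}$ and $\Gamma_{ij}$. Both expressions are $O(\sum_j\beta_j)$. This proves \eqref{expansion} with $\hat Z$ in place of $Z$.

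\emph{Replacing $\hat Z$ by $Z$.} By \eqref{BV}, $\max_j\|\hat\varphi_j-\varphi_j\|_\infty\lesssim\e$. So $v=\hat w-w=(I-H)(\hat\varphi-\varphi)-E\hat\varphi$ satisfies $\max_j\|v_j\|_\infty\lesssim\e$. With \eqref{TVbound}, this gives $\langle v,v\rangle\lesssim\e$ and $\sum_{i,j}|\langle v_i,\Delta_{ij}'*v_j\rangle|\lesssim\e$. Lemma \ref{lem:gram} yields $n^{-1}\int_{W'}(\hat Z_t-Z_t)^2dt\lesssim\e$. Also $|\hat Z_t|+|Z_t|\lesssim L$ on $W'$, by \eqref{Omega} and \eqref{TVbound}. Lemma \ref{lem:exp} shows that each moment of $Z_0$ and of $\lambda_0^k$ is uniformly bounded. By H\"older's inequality,
$$\frac1n\int_{W'}(\hat Z_t-Z_t)^2\lambda_t^kdt\le\Big(\frac1n\int_{W'}|\hat Z_t-Z_t|^3dt\Big)^{2/3}\Big(\frac1n\int_{W'}(\lambda_t^k)^3dt\Big)^{1/3}=O_P\big((L\e)^{2/3}\big),$$
and $L\e\to0$. Lenglart's inequality \cite[Section II.5]{abgk} now shows that $n^{-1/2}\int_{W'}(\hat Z-Z)dM^k$ and $n^{-1}\int_{W'}(\hat Z-Z)^2dN^k$ are $o_P(1)$. This proves \eqref{expansion}.

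\emph{The leading term.} We have $V\lesssim1$ and, by Lemma \ref{lem:cov},
$$V\ge c_0\langle\varphi,D\varphi\rangle\gtrsim\|(I-H^*)\Psi\|^2\gtrsim\|\psi\|_2^2 .$$
Let $N^\circ$ be the process of the points of generation less than $q\asymp L$, as in the proof of Lemma \ref{lem:conc}. It coincides with $N$ on $[0,T]$ with probability $1-o(1)$. When $Z_t^2\lambda^k_t$ is computed from $N^\circ$, it has bounded second moment, its mean is $V+o(1)$ by the Cauchy--Schwarz inequality, and its values at lags larger than $q+2$ are independent. Its average over $W'$ thus has variance $O(L/T)$. Therefore $n^{-1}\int_{W'}Z_t^2\lambda^k_tdt=V+o_P(1)$.

Since $\E Z_0^4\lambda_0^k\lesssim1$, the Lindeberg condition holds. The martingale central limit theorem \cite[Theorem II.5.1]{abgk} applies along any sequence of parameters, which gives the uniform convergence. Finally $n^{-1}\int_{W'}Z^2dM^k$ has variance $O(1/n)$, so $\hat V=V+o_P(1)$.
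\end{proof}

\begin{remark}
Bounding the bias by the product of two $L_2$ errors, for $\beta$-H\"older functions, would give $s(T^{-2\beta/(2\beta+1)}+\log K/T)$. Asymptotic normality would then require $\beta>1/2$, and $s=o(T^{1/6})$ for Lipschitz functions. Identity \eqref{bias} and Lemma \ref{lem:conv} remove these restrictions, although $\hat h$ need not be consistent in $L_2$.
\end{remark}

\subsection{Lower bound}

We write $d_{\rm TV}$ for the total variation distance between laws of the observation.

\begin{theorem}\label{th:lower}
Let $\ell\ne k$, $2\le s\le K$ and $K\ge\min(s,\sqrt T)^{2+\eta}$ for a fixed $\eta>0$. For every $\delta_0>0$ there is $c_*>0$ such that the following holds for large $T$. There exist $f^0\in\F$, in which each component has at most two parents, and a prior $\Pi$ on elements of $\F$ in which each component has at most $s$ parents, such that $\rho_{\ell k}(f)$ is constant under $\Pi$ and
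$$|\rho_{\ell k}(f)-\rho_{\ell k}(f^0)|\ge c_*r_T(s),\qquad d_{\rm TV}\Big(\P_{f^0},\int\P_f\,d\Pi(f)\Big)\le\delta_0 .$$
\end{theorem}

\begin{proof}
Let $\nu=(c_0+c_1)/2$. Suppose first that $r_T(s)\le2T^{-1/2}$. Compare independent Poisson processes of rate $\nu$ with the model having the single interaction $h_{\ell k}=\delta T^{-1/2}\1_{(0,1]}$. The Kullback--Leibler divergence is at most $\delta^2\E[N^\ell([-1,0))^2]/\nu$, and a small $\delta$ gives the result.

Suppose now that $r_T(s)>2T^{-1/2}$. Then $s>\sqrt T/\log K\ge T^{1/4}$, so $K\ge\sqrt T$. We show that many weak common parents can imitate an edge.

\emph{The two hypotheses.} For a small constant $\delta$, put
$$\varrho=\delta\sqrt{\log K/T},\qquad m=\min\big(s,\lfloor\sqrt{T/\log K}\rfloor\big),\qquad K'=\lfloor(K-2)/m\rfloor .$$
Then $m\varrho\le\delta$ and $m^2\le K^{2/(2+\eta)}$. Fix $m$ disjoint groups of $K'$ components outside $\{\ell,k\}$. Under $\Pi$, draw one index uniformly and independently from each group. Put $h_{j\ell}=h_{jk}=\varrho\1_{(0,1]}$ for the selected indices $j$. All other interactions vanish and all background rates equal $\nu$. Thus $\rho_{\ell k}=0$ under $\Pi$.

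To define $f^0$, let $\omega=2\nu+2m\nu\varrho e^{-2\varrho}$, and let $\vartheta$ be the smaller solution of
\begin{equation}\label{match}
\omega\vartheta e^{-\vartheta/2}=4m\nu\varrho^2e^{-2\varrho}.
\end{equation}
Then $\vartheta\asymp m\varrho^2\lesssim\varrho$. Under $f^0$, the four functions $h_{\ell\ell},h_{\ell k},h_{k\ell},h_{kk}$ equal $\vartheta(1-u)/2$ on $(0,1]$, and $\nu_\ell=\nu_k=\omega e^{\vartheta/2}/2$. The other components are independent Poisson processes of rate $\nu$. We get $\rho_{\ell k}(f^0)=\vartheta/4\asymp\delta^2r_T(s)$. For small $\delta$, all these parameters belong to $\F$.

Under both hypotheses, $N^\ell$ and $N^k$ have the same intensity. They are therefore obtained from $Y=N^\ell+N^k$ by independent fair coin tosses. The other components, denoted $\mathbf N$, have the same law under both hypotheses, and under $f^0$ they are independent of $Y$. It suffices to prove that under the mixture $Y$ is nearly independent of $\mathbf N$, and that the two laws of $Y$ are close.

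\emph{Near independence.} Let $\mathcal I$ denote mutual information under the mixture, with $Y$ restricted to $[0,T]$ and $\mathbf N$ to $[-1,T]$. Let $\mathbf N_i$ be the processes of group $i$. Write $Y=Y_0+\sum_{i=1}^mY_i$, where $Y_0$ is the background and $Y_i$ is the offspring of the parent selected in group $i$. The pairs $(\mathbf N_i,Y_i)$ and $Y_0$ are independent. By the chain rule and data processing,
$$\mathcal I(Y;\mathbf N)\le\sum_i\mathcal I\big(Y,(\mathbf N_{i'},Y_{i'})_{i'\ne i};\mathbf N_i\big)=m\,\mathcal I(Y_0+Y_1;\mathbf N_1).$$
Let $Y'=Y_0+Y_1$, and label the first group $1,\dots,K'$. Let $p(y|N^j)$ be the density, with respect to the unit Poisson process, of the Poisson process with intensity $\Lambda^j_t=2\nu+2\varrho N^j([t-1,t))$. Put $p(y)=\E\,p(y|N^j)$ and $Q_j=p(Y'|N^j)/p(Y')$. Then $\mathcal I(Y';\mathbf N_1)=\E\log(K'^{-1}\sum_jQ_j)$. By symmetry we may condition on the selected parent being $1$. In that case $\E[Q_j|Y',N^1]=1$ for $j\ne1$, and Jensen's inequality gives
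\begin{equation}\label{soft}
\mathcal I(Y';\mathbf N_1)\le\E\log\big(1+\E[Q_1|N^1]/K'\big).
\end{equation}
Write $\Lambda=\Lambda^1$, $\bar\Lambda=\E\Lambda_0$ and $\Lambda_*=\exp\E\log\Lambda_0$. Since $\Lambda\ge2\nu$, we have $\Lambda_*\ge2\nu$ and $0\le\bar\Lambda-\Lambda_*\lesssim\Var\Lambda_0\lesssim\varrho^2$. By Jensen's inequality, $p(y)\ge\Lambda_*^{|y|}e^{T-T\bar\Lambda}$. The generating functional of the Poisson process then yields
$$\E[Q_1|N^1]\le\exp\int_0^T\Big(\frac{(\Lambda_t-\Lambda_*)^2}{\Lambda_*}+\bar\Lambda-\Lambda_*\Big)dt\le e^{C\varrho^2(T+\Xi)},$$
where $\Xi=\int_0^T(N^1([t-1,t))-\nu)^2dt$. We have $\E\Xi=\nu T$ and $\Var\Xi\lesssim T$. Hence $\P(\Xi>2\nu T)\lesssim1/T$ and $\E[\Xi\1_{\Xi>2\nu T}]\lesssim1$. In \eqref{soft}, use $\log(1+x)\le x$ when $\Xi\le2\nu T$, and $\log(1+e^x)\le1+x$ for $x\ge0$ otherwise. We obtain
$$\mathcal I(Y;\mathbf N)\lesssim m^2K^{C'\delta^2-1}+\frac{m\log K}{T},$$
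where $C'$ does not depend on $\delta$. This tends to $0$ if $C'\delta^2<\eta/(2+\eta)$. By Pinsker's inequality, the law of $(Y,\mathbf N)$ is at distance $o(1)$ from the product of its marginals.

\emph{The two laws of $Y$.} Both are Poisson cluster processes, and we split them into independent parts according to the size of the clusters. Under the mixture, $Y$ consists of a Poisson process of rate $2\nu$ and of families arriving at rate $m\nu$. A family has a Poisson number of points, with mean $2\varrho$, placed uniformly in a unit interval. Under $f^0$, $Y$ is a Hawkes process with background rate $\omega e^{\vartheta/2}$ and interaction function $\vartheta(1-u)_+$.
\begin{itemize}
\item Clusters of size one have rate $\omega$ in both cases.
\item Clusters $\{x,x+u\}$ of size two, $u>0$, have intensity $4m\nu\varrho^2e^{-2\varrho}(1-u)_+$ in the first case and $\omega\vartheta e^{-\vartheta/2}(1-u)_+$ in the second. These agree by \eqref{match}.
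\item Clusters of size three have diameter at most $2$. Their intensities on $\mathbb R^3$ are $O(m\varrho^3)$ and $O(\vartheta^2)$ respectively, hence $O(\varrho^2)$.
\item Larger clusters put on average $O(Tm\varrho^4)$ and $O(T\vartheta^3)$ points in $[0,T]$ respectively, hence $O(T\varrho^3)$.
\end{itemize}
By Lemma \ref{lem:mask}, each law is within $O(\varrho^2\sqrt T+T\varrho^3)$ of that of the process formed by the clusters of size one and two. This tends to $0$ by Hypothesis \ref{H3}, which completes the proof.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Minimax rates and confidence intervals}

An interval is called honest at level $1-\alpha$ over a class if the lower limit of its minimal coverage over the class is at least $1-\alpha$. Let $\alpha<1/2$, and let $z$ be the standard normal quantile of order $1-\alpha/2$.

\begin{corollary}\label{cor:minimax}
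\begin{itemize}
\item[(i)] Uniformly over $\F_k(s)$, $\hat\theta-\theta=O_P(r_T(s))$. For a large constant $C$, the interval $\hat\theta\pm\big(z(\hat V/n)^{1/2}+C\min(s\e^2,\e)\big)$ is honest over $\F_k(s)$ and has length $O_P(r_T(s))$.
\item[(ii)] If $s\log K=o(\sqrt T)$, then $(n/\hat V)^{1/2}(\hat\theta-\theta)$ converges to $\mathcal N(0,1)$ uniformly over $\F_k(s)$. The coverage of $\hat\theta\pm z(\hat V/n)^{1/2}$ tends uniformly to $1-\alpha$.
\item[(iii)] Under the conditions of Theorem \ref{th:lower}, $r_T(s)$ is the minimax rate in probability for $\rho_{\ell k}$ over $\F_k(s)$. Every honest interval has length $\gtrsim r_T(s)$ with probability bounded away from $0$, at a parameter in which each component has at most two parents.
\end{itemize}
In particular, under the conditions of (iii), honest intervals for $\rho_{\ell k}$ of length $O_P(T^{-1/2})$ exist if and only if $s\log K=O(\sqrt T)$.
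\end{corollary}

\begin{proof}
On $\F_k(s)$ we have $B_k\lesssim\min(s\e^2,\e)$. If $s\le T^{1/4}$, this is $o(T^{-1/2})$. Otherwise $K>T^{1/4}$ and $L\asymp\log K$. So (i) and (ii) follow from Theorem \ref{th:expansion}. In Theorem \ref{th:lower}, any estimator errs by at least $c_*r_T(s)/2$ with probability at least $(1-\delta_0)/2$ under one of the two hypotheses. An honest interval contains both values of $\rho_{\ell k}$ with $\P_{f^0}$-probability at least $1-2\alpha-\delta_0-o(1)$. This gives (iii). For the last statement, if $s\log K/\sqrt T\to\infty$ along a subsequence, then $K\to\infty$ and $\sqrt T\,r_T(s)\to\infty$ along it.
\end{proof}

Exact sparsity is not needed in (ii), whose proof only uses $B_k=o(T^{-1/2})$. For instance, $B_k\le\e^{2-p}\sum_j\rho_{jk}^p$ for every $p\in(0,1]$.

\subsection{Credible intervals}

Theorem \ref{th:lower} restricts what any prior can achieve. Assume its conditions and $s\log K/\sqrt T\to\infty$. Suppose that a credible interval for $\rho_{\ell k}$ has length $O_P(T^{-1/2})$ and is honest over the networks with at most two parents per component. Under $f^0$ it then misses the other value of $\rho_{\ell k}$ with probability at least $1-\alpha-o(1)$. As $\delta_0$ is arbitrary, its minimal coverage over $\F_k(s)$ is at most $\alpha+o(1)$.

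Below the threshold, a Bayesian bootstrap of the correction term, in the spirit of \cite{yiu}, has the Bernstein--von Mises property. Give each event $t\in W'$ of $N^k$ an independent standard exponential weight $\xi_t$, and let
$$\theta^\star=\hat\theta+\frac1n\sum_t(\xi_t-1)\hat Z_t .$$
Given the data, $\theta^\star$ has mean $\hat\theta$ and variance $\hat V/n$. On $\Omega$ we have $\max_t|\hat Z_t|\lesssim L=o(\sqrt n)$. By the Berry--Esseen inequality, the Kolmogorov distance between the conditional law of $\theta^\star$ and $\mathcal N(\hat\theta,\hat V/n)$ is $o_P(1)$. Its equal-tailed intervals are thus asymptotically exact when $s\log K=o(\sqrt T)$.

\subsection{The interaction functions}

Let $\hat h^J_{jk}$ be the average of $\hat h_{jk}$ on $J$ equal bins. The $L_1$ norm of the bin averages of a function $d$ is at most $2\sup_{U\in\U_J}|d(U)|$. So Theorem \ref{th:pilot} gives, on $\Omega$, $\|\hat h^J_{jk}-h_{jk}\|_1\lesssim J^{-\beta}+b_J$ for every pair $(j,k)$ such that $h_{jk}$ lies in a fixed $\beta$-H\"older ball on $(0,1]$, with $\beta\le1$. If $L(\log T)^4\lesssim T^{\beta/(2\beta+1)}$, the choice $J=\lceil T^{1/(2\beta+1)}\rceil$ yields
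$$\|\hat h^J_{jk}-h_{jk}\|_1\lesssim T^{-\beta/(2\beta+1)}+\sqrt{L/T}$$
simultaneously for all these pairs. This requires neither sparsity nor smoothness of the other functions. The comparable rate in \cite{rrs} has additional logarithmic factors and is proved for $s\lesssim\log\log T$, but it controls the sum over $j$.

\section{Discussion}\label{sec:discussion}

Most results on high dimensional Hawkes processes concern estimation of the intensity or of the parameters \cite{hrr,czg,rrs}, or recovery of graphs with bounded degree and sufficiently strong edges \cite{link,ms}. For inference, the closest work is \cite{wks}. There $h_{jk}$ is an unknown multiple of a known function and the intensity is bounded. Theorem 3 of the preprint version requires $s^2s_w^2\log K=o(T^{1/5})$, where $s_w$ is the sparsity of a population projection of one regressor on the others. We need $s\log K=o(\sqrt T)$ and no condition on this projection, thanks to \eqref{instrument}. On the other hand, \cite{wks} allows inhibition and unbounded memory. A debiased Lasso for a parametric model with covariates is studied in \cite{kmp}. The local independence test of \cite{cph} is nonparametric and also rests on an orthogonal score, but takes the rates of the nuisance estimators as assumptions.

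Several of our tools are borrowed. The correction \eqref{estimator} follows the debiasing principle of \cite{zz,vdg}. The constraints defining $\mathcal P_k$ are those of a Dantzig selector \cite{ct} for the Wiener--Hopf equations of \cite{bm}. Entrywise bounds derived from the norm of an inverse covariance appear in \cite{cll,hll}. Norms indexed by unions of intervals are classical in density estimation \cite{dl}, and the cutting of clusters in Lemma \ref{lem:conc} is in the spirit of \cite{rr}.

The rate $n^{-1/2}+s\log p/n$, for $n$ independent observations of dimension $p$, and the impossibility of adapting to $s$ are known for Gaussian graphical models \cite{rszz} and linear regression \cite{cg}. The idea of hiding many weak confounders comes from these papers. Their Gaussian computations are not available here. We replaced them by the matching of clusters and by \eqref{soft}, a soft covering argument in the sense of \cite{wyner}.

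Some questions remain open. Our estimator is optimal in rate, but we do not claim that it attains the efficiency bound derived in \cite{dr} for fixed $K$. The tuning constant $\kappa$ depends on the constants of the class. For $K<\min(s,\sqrt T)^{2+\eta}$ the upper bound holds but may not be sharp. Finally, we have not proved a Bernstein--von Mises theorem for the uncorrected posterior of a model selection prior. Section \ref{sec:consequences} shows that no such theorem can hold uniformly over $\F_k(s)$ beyond the threshold.

\section{Appendix}\label{sec:appendix}

\subsection{Concentration of the empirical covariances}

\begin{lemma}\label{lem:conc}
There is an event $\Omega$ with $\P(\Omega^c)\lesssim1/T$ on which \eqref{Omega} holds.
\end{lemma}

\begin{proof}
Fix $i,j$ and the window $W$; the window $W'$ is treated in the same way. It suffices to obtain the bounds outside an event of probability $O(K^{-2}T^{-1})$. For an interval $B$ with $|B|\ge1$ and a Borel set $U\subset(0,2]$, let $Q_B(U)=\int_BN^i(t-U)dN^j_t$. Its mean is $|B|(\mu_i\mu_j|U|+\sigma_{ij}(U))\lesssim|B||U|$.

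\emph{Variance.} We first show that
\begin{equation}\label{variance}
\Var Q_B(U)\lesssim|B||U| .
\end{equation}
We apply the Poincar\'e inequality \cite[Theorem 18.7]{lp} to the Poisson process of clusters. It bounds the variance by the integral, against the intensity of clusters, of the mean square increment caused by adding a cluster $\C$. This increment is
$$\sum_{t\in\C^j\cap B}N^i(t-U)+\sum_{u\in\C^i}N^j(B\cap(u+U))+Q(\C),$$
where $Q(\C)$ counts the pairs contributing to $Q_B(U)$ within $\C$. By Lemma \ref{lem:cov}, $\E N^i(t-U)^2\lesssim|U|$. So the first sum has mean square $\lesssim|U||\C^j||\C^j\cap B|$. The integral of this is $\lesssim|U||B|\sum_m\E|\C^j_m|^2\lesssim|U||B|$, by Lemma \ref{lem:exp}. The second sum is handled in the same way, with $B-(0,2]$ in place of $B$.

For the third term, use $Q(\C)^2\le|\C|^2Q(\C)$. Sort the pairs by the generation $p''$ of their last common ancestor and by their distances $p,p'$ to it. By the Mecke formula, the rest of the cluster consists of independent clusters rooted at the $1+p+p'+p''$ individuals of the two ancestral lines. Given these lines, the second moment of $|\C|$ is therefore $\lesssim(1+p+p'+p'')^2$. Individuals of a given type and of generation $p''$ have rate $\lesssim c^{p''}$. By \eqref{chi}, the integral of $Q(\C)^2$ is at most a constant times
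$$|B|\sum_{p,p',p''}(1+p+p'+p'')^2c^{p''}\chi^{p,p'}_{ij}(U)\lesssim|B||U|,$$
where $(p,p')\neq(0,0)$. This proves \eqref{variance}.

\emph{Truncation.} Let $N^\circ$ consist of the points of generation less than $q=\lceil CL\rceil$. The expected number of other points in $[0,T]$, over all types, is $\lesssim KTc^q$. For large $C$, $N^\circ=N$ on $[0,T]$ with probability at least $1-(KT)^{-20}$. Restrictions of $N^\circ$ to intervals at mutual distances larger than $q$ are independent.

Call a unit interval $(u,u+1]$, with integer $0\le u\le2n+1$, heavy if it contains more than $y=C\log T$ points of types $i$ or $j$. By Lemma \ref{lem:exp}, the number $Y(S)$ of such points in a set $S$ of unit intervals satisfies $\E e^{t_0Y(S)}\le e^{C'|S|}$. For large $C$, a heavy interval exists with probability $O(T^{-20})$. Moreover the total number $\Sigma$ of these points in heavy intervals satisfies
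$$\E e^{t_0\Sigma/2}\le\sum_S\E\big[e^{t_0Y(S)/2}\1_{Y(S)\ge y|S|}\big]\le\big(1+e^{C'-t_0y/2}\big)^T\le e .$$
Thus $\Sigma\lesssim L$ outside an event of probability $(KT)^{-3}$. This proves the first bound in \eqref{Omega}. It also shows that only $O(L^2)$ pairs at lag at most $2$ involve a heavy interval.

Let $Q_B^\circ(U)$ be computed from $N^\circ$ after deleting its points in the intervals that are heavy for $N^\circ$. It is a measure in $U$, bounded by $Q_B(U)$. Outside the events above, $\sup_U|Q_W(U)-Q^\circ_W(U)|\lesssim L^2$.

\emph{Bernstein's inequality.} Cut $W$ into blocks $B$ of length $q+4$, the last one possibly shorter. The variables $Q^\circ_B(U)$ of the even blocks are independent, and so are those of the odd blocks. They are $\lesssim qy^2\lesssim L(\log T)^2$. They differ from $Q_B(U)$ with probability $O(T^{-20})$, and $\|Q_B(U)\|_{L^4(\P)}\lesssim T$ by Lemma \ref{lem:exp}. Hence $\|Q_B(U)-Q_B^\circ(U)\|_{L^2(\P)}\lesssim T^{-4}$. So $\E Q_W(U)-\E Q^\circ_W(U)=O(T^{-3})$, and by \eqref{variance} the variances of the $Q_B^\circ(U)$ sum to $O(T|U|+T^{-7})$. Let $\Delta^\circ=(Q_W^\circ-\E Q^\circ_W)/n$. For each $U$ and $x\ge1$, with probability at least $1-4e^{-x}$,
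\begin{equation}\label{bernstein}
|\Delta^\circ(U)|\lesssim\sqrt{|U|x/T}+xL(\log T)^2/T .
\end{equation}
The same argument for $N^j(B)$, whose variance is $\lesssim|B|$, gives $|\hat\mu_j-\mu_j|\lesssim\e$, and likewise for $i$. Consequently $\Delta_{ij}(U)=\Delta^\circ(U)+O(\e|U|+L^2/T)$ uniformly in $U\subset(0,2]$. It remains to show that $\|\Delta^\circ\|_*\lesssim1$. Negative lags then follow by exchanging $i$ and $j$.

\emph{Chaining.} Consider the dyadic cells of $(0,2]$ of length $2^{-r}$, for $0\le r\le r_*=\lceil\log_2T\rceil$. By a union bound, we may assume that \eqref{bernstein} holds simultaneously
\begin{itemize}
\item with $x=CL$, for all intervals made of cells of level $r_*$;
\item with $x=J\log(e2^{r+1}/J)+CL$, for all $r$, all $J\le2^{r+1}$ and all unions of at most $J$ cells of level $r$.
\end{itemize}
Let $U\in\U_J$ with $J\le T$, and $r_0=\lceil\log_2J\rceil$. Let $U_r$ be the union of the cells of level $r$ contained in $U$. Then $U_{r_0}$ has at most $4J$ cells, and $U_r\setminus U_{r-1}$ has at most $2J$ cells of level $r$. The set $U\setminus U_{r_*}$ is contained in a union $U'$ of at most $2J$ cells of level $r_*$. As $Q^\circ_W$ is a positive measure, $|\Delta^\circ(U\setminus U_{r_*})|\le|\Delta^\circ(U')|+O(J/T)$. Therefore
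$$|\Delta^\circ(U)|\lesssim\sum_{r=r_0}^{r_*}\left[\sqrt{2^{r_0-r}\,\frac{J(r-r_0+1)+L}{T}}+\frac{(J\log T+L)L(\log T)^2}{T}\right]\lesssim b_J .$$
For $J>T$ we have $b_J\ge1$, while the total variation of $\Delta^\circ$ is $O(1)$. For a single interval $I$, the first item and the same treatment of the two end cells give $|\Delta^\circ(I)|\lesssim a(|I|)$.
\end{proof}

\subsection{Two lemmas used in the proof of Theorem \ref{th:expansion}}

\begin{lemma}\label{lem:conv}
Let $\|m\|_*\le1$, and let $d$ be a function vanishing outside $(0,1]$ with $\|d\|_*\le1$. Then
$$\|m*d\|_\diamond\lesssim\e\min(\|d\|_1,\e)+\frac{\|d\|_1}{\sqrt T\log T}.$$
\end{lemma}

\begin{proof}
For an interval $I$, $(m*d)(I)=\int Fd$ with $F(v)=m(I-v)$. We have $|F|\le a(1)\lesssim\e$, which gives the bound $\e\|d\|_1$. We also have $|F(v)-F(v')|\le2a(|v-v'|)$. Let $F_r$ be the average of $F$ on the dyadic cells of $(0,1]$ of length $2^{-r}$, with $F_{-1}=0$. Choose $r_1$ with $L(\log T)^2\le2^{r_1}<2L(\log T)^2$. For $0\le r\le r_1$, the terms in $\tau$ are negligible by Hypothesis \ref{H3}, so that
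$$a(2^{-r})\lesssim\e2^{-r/2},\qquad b_{2^r}\lesssim(2^{r/2}+\sqrt L)/\sqrt T .$$
The function $F_r-F_{r-1}$ is constant on the cells of level $r$ and is $\lesssim a(2^{-r})$. The sum of $|d(I')|$ over these cells $I'$ is at most $2b_{2^r}$. Hence
$$\Big|\int Fd\Big|\lesssim\sum_{r=0}^{r_1}a(2^{-r})b_{2^r}+a(2^{-r_1})\|d\|_1\lesssim\frac{\e(r_1+\sqrt L)}{\sqrt T}+\frac{\|d\|_1}{\sqrt T\log T}.$$
Since $r_1\lesssim\log L\lesssim\sqrt L$, the first term is $O(\e^2)$.
\end{proof}

\begin{lemma}\label{lem:gram}
On $\Omega$, the following holds for all $g,g'$ vanishing outside $(0,2]$ with $\sum_j\|g_j\|_\infty\lesssim1$ and $\sum_j\|g'_j\|_1\lesssim1$. The averages of $X_t(g)$ and $X_t(g')$ over $W'$ are $O(\e)$, and
$$\frac1n\int_{W'}X_t(g)X_t(g')dt=\langle g,\Gamma g'\rangle+\sum_j(\hat\mu_j'-\mu_j)\langle g_j,g_j'\rangle+\sum_{i,j}\langle g_i,\Delta'_{ij}*g'_j\rangle+O(L^2/T).$$
\end{lemma}

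\begin{proof}
By \eqref{Omega}, $n^{-1}\int_{W'}\sum_{x\in N^i}g_i(t-x)dt=\hat\mu_i'\int g_i+O(L\|g_i\|_1/T)$, and similarly for $g'$. This proves the first claim. Next consider points $x\in N^i$ and $y\in N^j$. We have
$$\int_{W'}g_i(t-x)g_j'(t-y)dt=\1_{\max(x,y)\in W'}\int g_i(u)g'_j(u-(y-x))du,$$
unless $|x-y|\le2$ and $\max(x,y)$ is within $2$ of an end of $W'$. For each $(i,j)$ there are $O(L^2)$ such pairs, and each causes an error of at most $\|g_i\|_\infty\|g_j'\|_1$. Sum the right side over all pairs and divide by $n$. The pairs with $x=y$ give $\1_{i=j}\hat\mu_j'\langle g_j,g_j'\rangle$. The others give $\langle g_i,(\sigma_{ij}+\Delta'_{ij})*g_j'\rangle+\hat\mu'_i\hat\mu'_j\int g_i\int g_j'$. Centering replaces $\hat\mu_i'\hat\mu_j'$ by $(\hat\mu_i'-\mu_i)(\hat\mu'_j-\mu_j)+O(L/T)=O(\e^2)$. Summing over $i,j$ concludes.
\end{proof}

\subsection{A lemma used in the proof of Theorem \ref{th:lower}}

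\begin{lemma}\label{lem:mask}
Let $Y$ be a Poisson process of rate $\omega\asymp1$. Let $Y'$ be the union of the triples of an independent Poisson process on $\{x_1<x_2<x_3\le x_1+2\}$, with intensity function $\pi\le\zeta\le1$. On $[0,T]$, the laws of $Y$ and $Y+Y'$ are at total variation distance $O(\zeta\sqrt T)$.
\end{lemma}

\begin{proof}
Write $Y=\sum_{u\in\mathbb Z}Y_u$, with independent Poisson processes $Y_u$ of rate $\omega/3$ on $[u,u+3)$. Let $Y'_u$ be the union of the triples with $x_1\in[u,u+1)$. It lies in $[u,u+3)$, and the expected number $p$ of these triples is $O(\zeta)$. By the Mecke formula, the part of the law of $Y_u+Y_u'$ corresponding to at most one triple has density $e^{-p}(1+F)$ with respect to the law of $Y_u$. Here $F(y)$ is $(3/\omega)^3$ times the sum of $\pi$ over the admissible triples of points of $y$, so $0\le F(y)\lesssim\zeta|y|^3$. The remaining part has mass at most $p^2$. The squared Hellinger distance between the two laws is therefore at most
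$$2\E\big(e^{-p}(1+F(Y_u))-1\big)^2+2p^2\lesssim\zeta^2 .$$
Only $O(T)$ indices $u$ affect $[0,T]$. The squared Hellinger distance is subadditive for products, and does not increase under superposition and restriction.
\end{proof}

\end{document}
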